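# A short proof of the Schur positivity of $\nabla m_\mu$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron, Garsia, Haiman and Tesler conjectured that $(-1)^{|\mu|-\ell(\mu)}\nabla m_\mu$ is Schur positive. Qiu and Zhang recently proved this, for every positive power of $\nabla$. We give a much shorter proof of their theorem. Its main step is a recursion for signed monomial symmetric functions in terms of Bernstein's operators. The recursion involves neither $q$ nor $t$, all its coefficients are $1$, and it follows from Newton's identity by linearity.

## 1. Introduction

Let $\nabla$ be the Bergeron–Garsia operator. It acts on the modified Macdonald basis by $\nabla\widetilde H_\mu=t^{n(\mu)}q^{n(\mu')}\widetilde H_\mu$, where $n(\mu)=\sum_i(i-1)\mu_i$. We give a new proof of the following theorem.

**Theorem 1** (Qiu–Zhang [QZ, Theorem 1.2]). *For all partitions $\mu,\lambda$ of $n$ and all integers $r\ge1$,*
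$$(-1)^{|\mu|-\ell(\mu)}\langle\nabla^r m_\mu,s_\lambda\rangle\in\mathbb N[q,t].$$

### Previous work

The case $r=1$ is Conjecture IV of [BGHT]. It was proved for $\mu=(1^n)$ by Haiman [H], for $\mu=(n)$ and for hooks by Sergel [S1, S2], and for $\mu=(2^k,1^l)$ by Qu and Xin [QX]. To our knowledge, [QZ] contains the only previous proof of the general case.

Qiu and Zhang expand the signed monomial function positively in the functions $C_\gamma1$ of Haglund, Morse and Zabrocki [HMZ]. The images of these functions under $\nabla^r$ were already known to be Schur positive (Theorem A below), so the difficulty lies in the expansion.

In [QZ] the expansion takes ten lemmas. They pass to power sums using brick tabloids, commute sums over set partitions past the operators $C_a$, and cancel signed sums of $q$-polynomials indexed by subsets. Integrality is then deduced from the Loehr–Warrington formula for $\nabla^r s_\lambda$, proved by Blasiak, Haiman, Morse, Pun and Seelinger.

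### What is new

For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$, put
$$M_\alpha=\sum_{k_1,\dots,k_\ell\ \text{distinct}}x_{k_1}^{\alpha_1}\cdots x_{k_\ell}^{\alpha_\ell},\qquad F_\alpha=(-1)^{|\alpha|-\ell}M_\alpha,$$
with $M_\emptyset=F_\emptyset=1$. If $\alpha$ is a rearrangement of $\mu$, then $M_\alpha$ is a positive integer multiple of $m_\mu$. Let $S_a$ be Bernstein's operator, defined in (2) below, and put $B_a=(-1)^{a-1}S_a$. Our new result is the following identity.

**Theorem 2.** *Let $c\ge1$, and let $\nu=(\nu_1,\dots,\nu_\ell)$ be a possibly empty composition with all parts at least $c$. Let $\nu^{i,j}$ be obtained from $\nu$ by replacing $\nu_i$ with $\nu_i+c-j$. Then*
$$F_{(c,\nu)}=B_cF_\nu+\sum_{j=1}^{c-1}B_jF_{(c-j,\nu)}+\sum_{i=1}^{\ell}\sum_{j=c}^{\nu_i}B_jF_{\nu^{i,j}}.\tag{1}$$

A known formula from [HMZ], which we reprove, converts (1) into the required positive expansion. The same formula gives integrality, so the Loehr–Warrington formula is not needed.

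We keep the outer strategy of [QX] and [QZ], namely reduction to Theorem A. From [QZ] we also take the normalization $M_\alpha$, the idea of singling out a smallest part, the use of Newton's identity for a single part, and the separate treatment of positivity and integrality. We use no result of either paper.

## 2. Notation and the external input

Let $\Lambda$ be the ring of symmetric functions in $X=x_1+x_2+\cdots$ over $\mathbb Q(q,t)$, with the notation of [Mac]. We use plethystic brackets, and $f^\perp$ denotes the Hall adjoint of multiplication by $f$. For a monomial $w$,
$$f[X+w]=\sum_{k\ge0}w^k\,h_k^\perp f,\qquad f[X-w]=\sum_{k\ge0}(-w)^k\,e_k^\perp f .$$

Put $H(z)=\sum_{k\ge0}h_kz^k$, and write $[z^a]$ for coefficient extraction. For $a\ge1$, define
$$S_af=[z^a]\,f\Big[X-\frac1z\Big]H(z),\qquad C_af=(-q)^{1-a}\,[z^a]\,f\Big[X-\frac{1-1/q}{z}\Big]H(z).\tag{2}$$
Both operators raise degree by $a$. Bernstein's classical formula [Mac, I.5, Example 29] is
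$$s_\lambda=S_{\lambda_1}s_{(\lambda_2,\lambda_3,\dots)}.\tag{3}$$
For a composition $\gamma=(\gamma_1,\dots,\gamma_k)$, write $C_\gamma1=C_{\gamma_1}\cdots C_{\gamma_k}1$, with $C_\emptyset1=1$.

Apart from textbook facts, we use only the following known result, on which [QZ] also rests.

**Theorem A** (Carlsson–Mellit [CM], Mellit [Mel], Grojnowski–Haiman [GH]). *For every composition $\gamma$ of $n$, every partition $\lambda$ of $n$ and every $r\ge1$,*
$$\langle\nabla^rC_\gamma1,s_\lambda\rangle\in\mathbb N[q,t].$$

Here is how this statement is read off from the sources. Mellit proved the compositional shuffle conjecture for all rectangles [BGLX, Conjecture 3.3]; the square case is [CM]. For the $rn\times n$ rectangle, the sign in that statement is $+1$. Its operator is multiplication by $C_\gamma1$, conjugated by $\nabla^r$ [BGLX, §5], and so sends $1$ to $\nabla^rC_\gamma1$.

Thus $\nabla^rC_\gamma1$ is the generating function, with weights $t^{\mathrm{area}}q^{\mathrm{dinv}}$, of the parking functions in this rectangle whose paths touch the diagonal according to $\gamma$. The contribution of each path is a monomial times an LLT polynomial [BGLX, §6], and LLT polynomials are Schur positive [GH].

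## 3. Proof of the recursion

Let $w$ be one more variable, and let $\sigma_k$ exchange $w$ and $x_k$. For $G=\sum_{a\ge1}w^ag_a\in w\Lambda[w]$, define
$$\mathsf S G=\sum_{a\ge1}S_ag_a,\qquad 
\mathsf T G=\sum_{k\ge1}(\sigma_kG)\big|_{w=0},\qquad 
\mathsf D G=\sum_{k\ge1}\frac{x_kG-w\,\sigma_kG}{w-x_k}.$$
The $k$th numerator in $\mathsf DG$ is antisymmetric in $w$ and $x_k$, so the quotient is a power series. The $k$th summands of $\mathsf TG$ and $\mathsf DG$ are divisible by $x_k$, so both sums are well-defined formal power series.

**Lemma 3.** *For every $G\in w\Lambda[w]$, we have $\mathsf DG\in w\Lambda[w]$ and*
$$\mathsf TG=\mathsf S(G-\mathsf DG).$$

*Proof.* First let $G=w^n$ with $n\ge1$. Then $\mathsf TG=p_n$ and $\mathsf DG=\sum_{j=1}^{n-1}w^jp_{n-j}$. By (2), $S_n1=h_n$ and $S_jp_{n-j}=h_jp_{n-j}-h_n$. So the claim is
$$p_n=nh_n-\sum_{j=1}^{n-1}h_jp_{n-j},$$
which is Newton's identity.

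Next, for $f\in\Lambda$ put $\hat f=f[X+w]$. For any $G\in w\Lambda[w]$,
$$\mathsf D(\hat fG)=\hat f\,\mathsf DG,\qquad \mathsf T(\hat fG)=f\,\mathsf TG,\qquad \mathsf S(\hat fG)=f\,\mathsf SG .$$
The first two equalities hold because every $\sigma_k$ fixes $\hat f$, and $\hat f|_{w=0}=f$. For the third, (2) gives $\mathsf SG=[z^0]\,\rho(G)H(z)$, where $\rho$ is the ring homomorphism that substitutes $w\mapsto1/z$ and $X\mapsto X-1/z$. This homomorphism sends $\hat f$ to $f$.

Hence the lemma holds for all products $\hat fw^n$ with $n\ge1$. These products span $w\Lambda[w]$, because $p_k=\hat p_k-w^k$. ∎

*Proof of Theorem 2.* Apply Lemma 3 to $G=w^cM_\nu$. We have
$$\mathsf TG=\sum_kx_k^c\cdot\big(M_\nu|_{x_k=0}\big)=M_{(c,\nu)}.$$

To compute $\mathsf DG$, take a term of $G$ and let $a$ be its exponent of $x_k$. Either $a=0$, or $x_k$ carries one of the parts of $\nu$ and $a=\nu_i\ge c$. The $k$th summand of $\mathsf D$ leaves the other variables alone and replaces $w^cx_k^a$ by
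$$\frac{w^cx_k^{a+1}-w^{a+1}x_k^c}{w-x_k}=
\begin{cases}
\displaystyle\ \ \sum_{j=1}^{c-1}w^jx_k^{c-j}&\text{if }a=0,\\[3mm]
\displaystyle-\sum_{j=c}^{a}w^jx_k^{a+c-j}&\text{if }a\ge c.
\end{cases}$$
The first case creates a new part $c-j\geq 1$. The second changes the part $\nu_i$ into $\nu_i+c-j\geq 1$. Summing over all terms and all $k$ gives
$$\mathsf DG=\sum_{j=1}^{c-1}w^jM_{(c-j,\nu)}-\sum_{i=1}^{\ell}\sum_{j=c}^{\nu_i}w^jM_{\nu^{i,j}}.$$
Lemma 3 now reads
$$M_{(c,\nu)}=S_cM_\nu-\sum_{j=1}^{c-1}S_jM_{(c-j,\nu)}+\sum_{i=1}^{\ell}\sum_{j=c}^{\nu_i}S_jM_{\nu^{i,j}}.\tag{4}$$

Put $n=c+|\nu|$. Every term $S_jM_\beta$ in (4) has $j+|\beta|=n$, so
$$B_jF_\beta=(-1)^{n-1-\ell(\beta)}S_jM_\beta .$$
The terms with a plus sign have $\ell(\beta)=\ell$, and those with a minus sign have $\ell(\beta)=\ell+1$. Multiplying (4) by $(-1)^{n-1-\ell}$ therefore gives (1). ∎

## 4. Proof of Theorem 1

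We need two short facts about $e_k^\perp$. The first is [HMZ, Proposition 3.6].

**Lemma 4.** *For $a\ge1$, we have $B_a=q^{a-1}\sum_{k\ge0}C_{a+k}\,e_k^\perp$.*

*Proof.* Put $Y=X-(1-1/q)/z$. Then
$$f\Big[X-\frac1z\Big]=f\Big[Y-\frac1{qz}\Big]=\sum_{k\ge0}(-qz)^{-k}(e_k^\perp f)[Y].$$
Multiply by $H(z)$ and take the coefficient of $z^a$. By (2), this gives $S_af=(-q)^{a-1}\sum_kC_{a+k}e_k^\perp f$. ∎

**Lemma 5.** *Each $e_k^\perp F_\alpha$ is an $\mathbb N$-linear combination of functions $F_\beta$ with $|\beta|=|\alpha|-k$.*

*Proof.* Let $\alpha\setminus i$ denote $\alpha$ with its $i$th part deleted. From the definition, $M_\alpha[X+w]=M_\alpha+\sum_iw^{\alpha_i}M_{\alpha\setminus i}$. Hence, for $b\ge1$,
$$(-1)^{b-1}h_b^\perp F_\alpha=\sum_{i:\ \alpha_i=b}F_{\alpha\setminus i}.$$
The lemma follows by induction on $k$, using $e_0=1$ and $e_k=\sum_{b=1}^k(-1)^{b-1}h_be_{k-b}$. ∎

*Proof of Theorem 1.*

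**Positivity.** We show by induction on $|\alpha|$ that
$$F_\alpha\in\sum_{|\gamma|=|\alpha|}\mathbb N[q]\;C_\gamma1.\tag{5}$$
This is clear for $\alpha=\emptyset$. Otherwise, since $F_\alpha$ does not depend on the order of the parts, we may write $\alpha=(c,\nu)$ with $c$ a smallest part.

By Theorem 2, $F_\alpha$ is a sum of terms $B_jF_\beta$ with $j\ge1$. By Lemmas 4 and 5, each such term is an $\mathbb N[q]$-combination of terms $C_aF_\delta$ with $a\ge1$ and $|\delta|=|\alpha|-a$. Apply the induction hypothesis to $F_\delta$. Since $C_aC_\gamma1=C_{(a,\gamma)}1$, this proves (5).

The function $F_\mu$ is a positive integer multiple of $(-1)^{|\mu|-\ell(\mu)}m_\mu$. So (5) and Theorem A give
$$(-1)^{|\mu|-\ell(\mu)}\langle\nabla^rm_\mu,s_\lambda\rangle\in\mathbb Q_{\ge0}[q,t].\tag{6}$$

**Integrality.** Let $\Lambda_{\mathbb Z}$ be the $\mathbb Z$-span of the Schur functions. It contains $m_\mu$ and is stable under every $e_k^\perp$. By (3) and Lemma 4, each Schur function of positive degree is a $\mathbb Z[q]$-combination of terms $C_ag$, where $a\ge1$ and $g\in\Lambda_{\mathbb Z}$ has smaller degree. By induction on degree, every element of $\Lambda_{\mathbb Z}$ is a $\mathbb Z[q]$-combination of the $C_\gamma1$.

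Theorem A now gives $\langle\nabla^rm_\mu,s_\lambda\rangle\in\mathbb Z[q,t]$. Together with (6), this proves the theorem. ∎

## 5. An example and two remarks

We have $F_{(1)}=C_11$, and Theorem 2 gives
$$F_{(2)}=B_21+B_1F_{(1)},\qquad F_{(1,2)}=2B_1F_{(2)}+B_2F_{(1)}.$$
Here $e_1^\perp F_{(1)}=e_2^\perp F_{(2)}=1$ and $e_1^\perp F_{(2)}=0$. Lemma 4 therefore yields
$$-m_{(2)}=C_{(1,1)}1+(1+q)\,C_{(2)}1,$$
$$-m_{(2,1)}=2\,C_{(1,1,1)}1+(2+2q)\,C_{(1,2)}1+q\,C_{(2,1)}1+(2+q)\,C_{(3)}1.$$
Both expansions agree with those computed in [QZ].

**The expansion theorem.** Statement (5) is exactly [QZ, Theorem 4.2], including its $\mathbb N[q]$ coefficients. Qiu and Zhang derive their $e$-positivity and Schiffmann algebra results from that theorem, so the argument above shortens those proofs as well.

**The Qiu–Zhang recursion.** Iterating the proof of Lemma 5 gives $e_k^\perp F_\alpha=\sum_T|T|!\,F_{\alpha\setminus T}$, summed over the sets $T$ of positions whose parts add up to $k$. Substituting this and Lemma 4 into (1), and collecting terms, produces the recursion of [QZ, Theorem 4.1]. Its factorials come from Lemma 5, and its powers of $q$ come from Lemma 4. Our proof never needs these coefficients, because each of the three steps is positive on its own.
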